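\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title{K3 surfaces with the same N\'eron--Severi group as their symplectic quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
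Let $X$ be a projective K3 surface with a symplectic involution $\iota$, and let $Y$ be the minimal resolution of $X/\iota$. We classify, in every Picard number, the surfaces which admit an involution with $NS(X)\simeq NS(Y)$, and we give a necessary and sufficient condition for a given involution to have this property. If $\rho(X)\leq 14$, we prove that $NS(X)\simeq NS(Y)$ if and only if $X$ deforms, with constant N\'eron--Severi group, to a surface isomorphic to its own quotient. The bound $14$ is optimal. For $\rho(X)=10$ we also find the maximal dimension of the families with $X\simeq Y$.

A last section treats symplectic automorphisms of order $3$, $5$ and $7$.
\end{abstract}

\maketitle

\section{Introduction}

The quotient of a complex projective K3 surface $X$ by a symplectic involution $\iota$ has a minimal resolution $Y$ which is again a K3 surface. The two surfaces have the same Picard number $\rho$, but their N\'eron--Severi groups are seldom isometric. The classical exception is due to van Geemen and Sarti \cite{vGS}: if $\iota$ is the translation by a 2-torsion section of an elliptic fibration and $X$ is very general, both groups are $U\oplus N$, where $N$ is the Nikulin lattice. Inside this 10-dimensional family, van Geemen and Sch\"utt \cite{vGSc} found subfamilies of dimension 4 and 5 on which even $X\simeq Y$.

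Garbagnati \cite{Ga} recently studied how often these two phenomena occur. Her Theorem 1.1 asserts that there are infinitely many families with $\rho=10$ and $NS(X)\simeq NS(Y)$. For van Geemen--Sarti involutions she gives an infinite series of examples with $\rho=12$, and a sufficient condition for $NS(X)\simeq NS(Y)$ in terms of a self map $\gamma$ of the generic transcendental lattice \cite[Theorems 1.3 and 1.4]{Ga}. She leaves open whether her families with $\rho=10$ contain surfaces with $X\simeq Y$. With rational coefficients more is known. Boissi\`ere, Sarti and Veniani \cite{BSV} decide when $T_X\otimes\Q$ and $T_Y\otimes \Q$ are isometric, and Varesco \cite{Va} uses symplectic involutions to prove that certain real multiplications by $\sqrt2$ are algebraic.

In this paper we find all the surfaces with $NS(X)\simeq NS(Y)$, and we determine the range of Picard numbers in which this isometry always comes from an isomorphism between deformations of $X$ and $Y$. For the smallest possible Picard number the answer is the following.

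\begin{theorem}\label{intro:10}{\rm (See Theorem \ref{thm:10})}
A projective K3 surface $X$ with $\rho(X)=10$ admits a symplectic involution with $NS(Y)\simeq NS(X)$ if and only if
$$NS(X)\simeq B(m)\oplus N,$$
where $m$ is a positive odd integer and $B$ is an even lattice of signature $(1,1)$ such that every prime dividing $\det B$ is congruent to $\pm1$ modulo $8$. Each of these lattices gives a $10$-dimensional family.
\end{theorem}

This confirms that there are infinitely many such families. However, the lattices proposed in \cite[Theorem 2.6]{Ga} to prove it are not in our list, and that statement has to be corrected, see Remark \ref{rem:correction}.

For an arbitrary Picard number the classification is best expressed through the completions $T_\ell=T_X\otimes\Z_\ell$, which depend only on $NS(X)$.

\begin{theorem}\label{intro:all}{\rm (See Section \ref{sec:class})}
A projective K3 surface $X$ admits a symplectic involution with $NS(Y)\simeq NS(X)$ if and only if $T_X$ has even rank $2n\leq 12$ and the following conditions hold.
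\begin{enumerate}[\rm (i)]
\item If $\ell\equiv\pm3\bmod 8$, all Jordan constituents of $T_\ell$ have even rank.
\item $T_2\simeq W\oplus W(2)\oplus P_1\oplus\dots\oplus P_t$, where $W$ is even (possibly zero), $t\geq 0$, and each $P_i$ is one of
$$U(c),\qquad \la c\ra\oplus\la c\ra,\qquad \la c\ra\oplus\la -2c\ra,\qquad\quad 0\neq c\in2\Z_2 .$$
\item If $n\geq4$, the lattice $W$ can be chosen with a summand $U^{n-3}$, and $T_\ell$ has a summand $U^{2n-7}$ for every odd $\ell$.
\end{enumerate}
\end{theorem}

Next we fix the involution, which need not be of van Geemen--Sarti type, and we denote by $\pi:X\dashrightarrow Y$ the quotient map. We obtain a criterion which is both necessary and sufficient, and a geometric explanation of it.

\begin{theorem}\label{intro:crit}{\rm (See Theorems \ref{thm:crit}, \ref{thm:self} and \ref{thm:sharp})}
The following are equivalent:
\begin{enumerate}[\rm (a)]
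\item $NS(X)\simeq NS(Y)$;
\item for every prime $\ell$, the lattice $T_\ell$ has a self-adjoint endomorphism with square $2$ and image $\pi^*T_Y\otimes\Z_\ell$.
\end{enumerate}
If $\rho(X)\leq14$, they are also equivalent to:
\begin{enumerate}
\item[\rm (c)] $T_X$ has a self-adjoint endomorphism with square $2$ and image $\pi^*T_Y$;
\item[\rm (d)] $(X,\iota)$ deforms, with constant N\'eron--Severi group, to a surface isomorphic to its own quotient.
\end{enumerate}
In this case there is a family of dimension $9-\rho(X)/2$ of surfaces as in {\rm (d)}. For each of the remaining Picard numbers $16$, $18$, $20$ there are examples which satisfy {\rm (a)} but not {\rm (d)}.
\end{theorem}

Thus every family in Theorem \ref{intro:10} has a 4-dimensional subfamily on which $X\simeq Y$. Theorem \ref{thm:five} lists those which have a 5-dimensional one. Another consequence is that, whenever $NS(X)\simeq NS(Y)$, the surface $X$ is in turn a symplectic quotient of $Y$ (Corollary \ref{cor:dual}). For van Geemen--Sarti involutions this is given by the dual isogeny.

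In Section \ref{sec:prel} we translate the problem into one about the pair of lattices $\pi^*T_Y\subset T_X$. The main work is done in Section \ref{sec:local}, where we find a normal form for this pair over $\Z_2$. Section \ref{sec:class} contains the classification. In Section \ref{sec:self} we pass from local to global endomorphisms by means of quadratic forms over $\Z[\sqrt2]$. Trace forms were used to construct real multiplication in \cite{vG}, \cite{vGSc} and \cite{BGS}; here we have to prescribe both lattices of the pair. Section \ref{sec:odd} deals with the odd prime orders.

\section{Symplectic involutions and pairs of lattices}\label{sec:prel}

\subsection{Notation and known results}
For a lattice $K$ we write $K^\vee$ for its dual, $K(c)$ for $K$ with the form multiplied by $c$, and $K_\ell=K\otimes\Z_\ell$. Sums and summands are orthogonal. The lattices $A_2$, $D_4$, $E_8$, $N$ are negative definite, and $\Lambda_{K3}=U^3\oplus E_8^2$. The \emph{length} of $K$ is the minimal number of generators of $K^\vee/K$.

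We refer to \cite{OM} and \cite[Chapter 15]{CS} for Jordan decompositions. For odd $\ell$ the constituents are unique up to isometry. For $\ell=2$, the constituent $W(2^j)$ of scale $2^j$ is called even or odd according as the unimodular lattice $W$ is, and the zero lattice is even. Its rank and parity are invariants. For $u\in\Z_2^\times$ put $\chi(u)=1$ if $u\equiv\pm1\bmod 8$, and $\chi(u)=-1$ otherwise. An odd unimodular $\Z_2$-lattice is diagonalizable. An even one is a sum of lattices $\mat211{2c}$, and it is determined by its rank and by $\chi(\det)$.

We use the following results of Nikulin \cite[1.9.4, 1.13.3, 1.14.4]{Ni2}.
\begin{itemize}
\item[(N1)] Two even lattices are in the same genus if and only if they have the same signature and discriminant form.
\item[(N2)] An even indefinite lattice of rank $r\geq3$ and length at most $r-2$ is unique in its genus.
\item[(N3)] An even lattice of signature $(2,r-2)$ and length at most $20-r$ has a unique primitive embedding in $\Lambda_{K3}$, up to isometries of $\Lambda_{K3}$. By the Torelli theorem, a K3 surface with such a transcendental lattice is determined by the Hodge isometry class of this lattice.
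\end{itemize}

\begin{definition}
Fix a prime $p$; unless otherwise stated, $p=2$. A \emph{pair} $(K,M)$, over $\Z$ or $\Z_\ell$, consists of a lattice $K$ and a sublattice $M$ with $pK\subset M$ and $K\cdot M\subset(p)$. We put $K'=M(1/p)$. An \emph{embedding} $(K,M)\to(K_1,M_1)$ is a primitive embedding $K\subset K_1$ with $K\cap M_1=M$. The pair is \emph{symmetric} if $K$ has a self-adjoint endomorphism $\gamma$ with $\gamma^2=p$ and $\gamma K=M$. Such a $\gamma$ is an isometry $K\to K'$.
\end{definition}

Let $\iota$ be a symplectic involution on $X$. For a suitable marking, $\iota^*$ exchanges the two copies of $E_8$ in $\Lambda_{K3}$ and fixes $U^3$, see \cite{Ni1}, \cite{Mo}. The invariant lattice is
$$L=U^3\oplus E_8(2),$$
and $L^\perp\simeq E_8(2)$. Let $N\subset NS(Y)$ be the primitive closure of the lattice spanned by the exceptional curves; it has determinant $2^6$. By \cite[Proposition 1.8]{vGS}, the map $\pi^*:H^2(Y,\Z)\to L$ has kernel $N$. It maps $N^\perp\simeq U(2)^3\oplus E_8$ bijectively onto $2L^\vee=2U^3\oplus E_8(2)$, doubling the form. Hence, putting $T=T_X$ and $M=\pi^*T_Y$, we have
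\begin{equation}\label{eq:pair}
M=T\cap 2L^\vee,\qquad T_Y\simeq T'=M(1/2),
\end{equation}
and the second identification is a Hodge isometry. In particular $(T,M)$ is a pair embedded in $(L,2L^\vee)$. Note that $L_\ell\simeq U^7$ for odd $\ell$, and $L_2\simeq U^3\oplus U(2)^4$.

\subsection{Embeddings in the invariant lattice}
An even lattice of rank $c$ always embeds primitively in $U^c$. For larger ranks there is the following restriction.

\begin{lemma}\label{lem:planes}
Let $K$ be an even $\Z_\ell$-lattice and $K\to U^c\otimes\F_\ell$ a linear map which preserves the quadratic form $x^2/2$ modulo $\ell$. If its image has dimension $n>c$, then $K$ has a summand $U^{n-c}$.
\end{lemma}

\begin{proof}
Let $A$ be the image, $A_0$ the subspace of singular vectors in the radical of $A$, and $d=\dim A_0$. Then $A/A_0$ has dimension $n-d$ and lies in the split space $A_0^\perp/A_0$ of dimension $2(c-d)$. So it contains a totally singular subspace of dimension $n-c$. This subspace meets the radical of $A/A_0$ trivially, hence it lies in a sum of $n-c$ hyperbolic planes of $A/A_0$. These lift to $K$ by Hensel's lemma.
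\end{proof}

\begin{lemma}\label{lem:real}
Let $X$ be a projective K3 surface such that $T=T_X$ has rank $r\leq12$ and length at most $20-r$. Let $(T,M)$ be a pair which embeds in $(L,2L^\vee)$ over every $\Z_\ell$. Then $X$ has a symplectic involution with $\pi^*T_Y=M$.
\end{lemma}

\begin{proof}
Since $L$ has signature $(3,11)$, the Hasse--Minkowski theorem allows us to assume $T\otimes\Q\subset L\otimes\Q$. For almost all $\ell$ this inclusion is an embedding of pairs. For the remaining $\ell$, Witt's theorem gives $g_\ell\in O(L\otimes\Q_\ell)$ such that it is an embedding in $(g_\ell L_\ell,2g_\ell L_\ell^\vee)$. Replacing $L_\ell$ by $g_\ell L_\ell$ at these primes gives a lattice in the genus of $L$, which is isometric to $L$ by (N2). So $(T,M)$ embeds in $(L,2L^\vee)$ over $\Z$.

By (N3), the embedding $T\subset L\subset\Lambda_{K3}$ extends to a marking of $X$. The standard involution of $\Lambda_{K3}$ is then a Hodge isometry. The lattice $NS(X)\cap L$ is hyperbolic, and its complement $E_8(2)$ in $NS(X)$ has no $(-2)$-classes. Hence $NS(X)\cap L$ contains a class of positive square orthogonal to no $(-2)$-class of $NS(X)$. After changing the marking by a sign and by an element of the Weyl group, this class is ample. The Torelli theorem and \eqref{eq:pair} conclude the proof.
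\end{proof}

\section{The local structure of the pairs}\label{sec:local}

We introduce two kinds of \emph{standard pairs} over $\Z_2$:
\begin{itemize}
\item the pairs $\Delta(W)=(W\oplus W(2),\,2W\oplus W(2))$, where $W$ is an even lattice;
\item the \emph{binary} ones, where $K$ has a basis $x,y$ with Gram matrix $c\mat0110$, $c\mat1112$ or $c\mat1222$ for some $0\neq c\in 2\Z_2$, and $M$ is spanned by $2x$ and $y$.
\end{itemize}
The binary lattices are those of Theorem \ref{intro:all}(ii). All standard pairs are symmetric: take $\gamma(w_1,w_2)=(2w_2,w_1)$ in the first case, and $\gamma x=y$, $\gamma y=2x$ in the second. This section is devoted to the following result.

\begin{proposition}\label{prop:2adic}
For a pair $(T,M)$ over $\Z_2$ the following are equivalent:
\begin{enumerate}[\rm (1)]
\item $(T,M)$ embeds in $(L_2,2L_2^\vee)$ and $T\simeq T'$;
\item $T$ has rank $2n\leq12$, and $(T,M)$ is a sum of binary standard pairs and of a pair $\Delta(W)$, where $W$ has a summand $U^{n-3}$ if $n\geq 4$.
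\end{enumerate}
\end{proposition}

\subsection{Jordan splittings of pairs}\label{subsec:jordan}
In this subsection $p$ is any prime, $(K,M)$ is a pair over $\Z_p$, and $v$ is the valuation with $v(p)=1$. There is an \emph{adapted basis} $\{x_i,y_j\}$ of $K$, that is, one for which $\{px_i,y_j\}$ is a basis of $M$. Let $\widehat K$ be the $\Z_p[\sqrt p]$-lattice spanned by $K$ and $M/\sqrt p$. It has basis $\{x_i,y_j/\sqrt p\}$, and one recovers $K$ and $M$ by intersecting $\widehat K$ and $\sqrt p\,\widehat K$ with $K\otimes\Q_p$. The \emph{level} $s\in\frac12\Z_{\geq0}$ of the pair is the least valuation of a product of two vectors of $\widehat K$. The pair is \emph{modular} if $\widehat K(p^{-s})$ is unimodular. We will repeatedly use the following observation.

\begin{itemize}
\item[($*$)] Let $x_i\in K$ and $y_j\in M$ be some vectors. Suppose that the Gram matrix of the $x_i,y_j/\sqrt p$ is $p^s$ times a unimodular matrix, and that their products with $\widehat K$ have valuation at least $s$. Then $\{x_i,y_j\}$ is an adapted basis of a summand of $(K,M)$.
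\end{itemize}
Indeed, the $x_i,y_j/\sqrt p$ span a summand of $\widehat K$, and the orthogonal projection onto it is defined over $\Q_p$.

The level is attained either by the square of a basis vector of $\widehat K$ or, failing this, by the product of two of them. So ($*$) splits every pair into modular pairs of rank at most 2. Collecting those of the same level, we get a \emph{Jordan splitting} $K=\bigoplus_s K[s]$. The products $x_i\cdot y_j/\sqrt p$ have valuation in $\frac12+\Z$, and the other products of basis vectors have integral valuation. Hence ($*$) also gives the following description of the components, where $k$ is an integer.

\begin{itemize}
\item There are unimodular lattices $W_k^0$ and $W_k^1$, spanned by vectors $x_i$ and $y_j$ respectively, such that
\begin{equation}\label{eq:int}
K[k]=W_k^0(p^k)\oplus W_k^1(p^{k+1}),\qquad K[k]'\simeq W_k^1(p^k)\oplus W_k^0(p^{k+1}).
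\end{equation}
\item $K[k-\frac12]$ is a sum of \emph{planes} $P$, with adapted basis $x,y$ and
\begin{equation}\label{eq:half}
P=p^k\begin{bmatrix}a&1\\1&pd\end{bmatrix},\qquad P'\simeq p^k\begin{bmatrix}pa&1\\1&d\end{bmatrix},\qquad a,d\in\Z_p .
\end{equation}
Both lattices have a single Jordan constituent, of scale $p^k$.
\end{itemize}
Suppose that $p$ is odd, or that $p=2$ and $a,d$ are even. Then Hensel's lemma provides isotropic vectors of the form $x+ty$ and $y+pt'x$, which form an adapted basis. We call such a plane \emph{hyperbolic}. It is symmetric, and for $p=2$ it is a standard pair.

\begin{lemma}\label{lem:ranks}
If the Jordan constituents of $K$ and $K'$ have the same ranks, then $W_k^0$ and $W_k^1$ have the same rank for all $k$. If $p$ is odd and $K\simeq K'$, then $W_k^0\simeq W_k^1$ for all $k$, and the pair is symmetric.
\end{lemma}

\begin{proof}
Apart from the planes, the constituents of scale $p^k$ of $K$ and $K'$ are given by $W_k^0\oplus W_{k-1}^1$ and $W_k^1\oplus W_{k-1}^0$. Both assertions follow by induction on $k$, the second one by cancellation.
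\end{proof}

\subsection{Proof of Proposition \ref{prop:2adic}}
We first prove (2)$\Rightarrow$(1). Let $e,f$ and $e',f'$ be the standard bases of $U$ and $U(2)$. A binary standard pair has Gram matrix of the form $\mat{2\alpha}{2\beta}{2\beta}{4\alpha}$, and it embeds in $\Delta(U)$ by
$$x\mapsto e+\alpha f+\beta f',\qquad y\mapsto e'+\alpha f'.$$
Moreover $\Delta(W)$ embeds in $\Delta(U^c)$ if $W$ has rank $c$. So a sum of standard pairs of total rank $2c$ embeds in $\Delta(U^c)$. If $n\leq3$ we apply this to $T$. If $n\geq4$ we apply it to the complement of $\Delta(U^{n-3})$, which has rank $2(6-n)$. In both cases $(T,M)$ embeds in $\Delta(U^3)$, which is a summand of $(L_2,2L_2^\vee)$. Finally $T\simeq T'$, because the pair is symmetric.

Now assume (1). Cancellation fails over $\Z_2$, so the argument of Lemma \ref{lem:ranks} does not suffice. We will split the pair into blocks, each with a sign which measures whether it is standard, and then change the splitting until all signs are positive. The changes are analogous to the oddity fusion and sign walking of \cite[Chapter 15]{CS}. To control them we use Gauss sums, as in \cite{KK}.

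For $j\geq0$ let $g_j(K)$ be the average of $\exp(2\pi i\,x^2/2^{j+1})$ over $x\in K/2^{j+1}K$. It is an isometry invariant, and it is multiplicative in sums. If $u$ is a unit and $W$ is even unimodular of rank $2c$, the classical evaluation gives
\begin{equation}\label{eq:gauss}
g_j(\la2^ku\ra)=\begin{cases}1&j<k,\\0&j=k,\\(1+i^u)\left(\chi(u)/\sqrt2\right)^{j+1-k}&j>k,\end{cases}
\qquad
g_j(W(2^k))=\begin{cases}1&j\leq k,\\ \left(\chi(\det W)/2^c\right)^{j-k}&j>k.\end{cases}
\end{equation}

\subsubsection{Reduction to rank at most $6$}
Comparing the determinants of $T$ and $T'$, we find that $T$ has rank $2n$ with $n=\dim T/M$. The space $T/M$ injects in $L_2/2L_2^\vee=U^3\otimes\F_2$, so $n\leq6$.

Suppose $n\geq4$. By Lemma \ref{lem:planes} and ($*$) with $s=0$, the pair splits as $T=U^{n-3}\oplus K_1$, and $T'\simeq U(2)^{n-3}\oplus K_1'$. The lattice $T'\simeq T$ contains $U^{n-3}$, and its projection to $K_1'$ preserves $x^2/2$ modulo 2. So $K_1'$ contains $U^{n-3}$, that is, $M\cap K_1$ contains $U(2)^{n-3}$. This sublattice splits off by ($*$). Thus $(T,M)$ has a summand $\Delta(U^{n-3})$, whose complement has rank $12-2n$.

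We remove this summand if $n\geq 4$, and then, for any $n$, we remove as many hyperbolic planes as possible. The removed lattices have even constituents and non-zero Gauss sums. Hence the remaining pair $K$ has the following properties:
\begin{itemize}
\item $K$ is even, has rank at most $6$, and has no hyperbolic plane as a summand;
\item the constituents of $K$ and $K'$ have the same ranks and parities, and $g_j(K)=g_j(K')$ for all $j$.
\end{itemize}
It suffices to prove that such a $K$ is a sum of standard pairs. The next two steps apply to any Jordan splitting of $K$.

\subsubsection{The components of integral level}\label{step:int}
By Lemma \ref{lem:ranks}, $W_k^0$ and $W_k^1$ have the same rank, so all components have even rank. We claim that they also have the same parity. Otherwise both have rank 2, and there is at most one component besides $K[k]$. At each of the scales $2^k$ and $2^{k+1}$, the component $K[k]$ gives an odd contribution to exactly one of $K$ and $K'$. So the other component has to contribute at both scales. By \eqref{eq:int} and \eqref{eq:half} its level would be $k$, which is absurd.

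\subsubsection{The components of non-integral level}\label{step:half}
Let $C=K[k-\frac12]\neq0$. We first show that $W^i_{k-1}$ and $W^i_k$ are even. If not, by \ref{step:int} there are orthogonal vectors $z\in K$ and $z'\in M$ with $v(z^2)=k$ and $v(z'^2)=k+1$, of one of the following kinds:
$$z\in W_k^0(2^k),\ \ z'\in W_k^1(2^{k+1}),\qquad\text{or}\qquad z\in W_{k-1}^1(2^k),\ \ z'\in 2W_{k-1}^0(2^{k-1}).$$
In both cases the products of $z$ and $z'/\sqrt2$ with $\widehat K$ have valuation at least $k-\frac12$. Take a plane \eqref{eq:half} in $C$. Add $z$ to $x$ if $a$ is odd, and add $z'$ to $y$ if $d$ is odd. By ($*$) we obtain a hyperbolic summand, a contradiction.

So the parities of the constituents of scale $2^k$ of $K$ and $K'$ are decided by $C$ alone. Put $M_C=M\cap C$. The $\F_2$-vector spaces $C/M_C$ and $M_C/2C$ are dual under $x\cdot y/2^k$, and they carry the linear forms $\alpha(x)=x^2/2^k$ and $\beta(y)=y^2/2^{k+1}$. Since the two parities agree, $\alpha=0$ if and only if $\beta=0$. Since there is no hyperbolic summand, $\ker\alpha$ is orthogonal to $\ker\beta$. Hence both forms are non-zero, and the two spaces have dimension 1 or 2.

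In dimension 1, $C$ is a plane with $a,d$ odd. In dimension 2, the two kernels are the annihilators of each other. Then there are $x,y$ with $\alpha(x)=\beta(y)=1$ and non-zero pairing, and they span a plane with $a,d$ odd. The complement in $C$ of any such plane again has $a,d$ odd, because a non-zero vector orthogonal to $y\notin\ker\beta$ cannot lie in $\ker\alpha$, and symmetrically.

\subsubsection{Blocks and their signs}
By \ref{step:int} and \ref{step:half}, every Jordan splitting of $K$ can be refined to a sum of the following \emph{blocks}. We call $k$ the index of the block.
$$\begin{array}{c|l|c|c}
\text{type}&\text{lattice}&\text{level}&\text{sign }\varepsilon\\ \hline
R_k&\la2^ka\ra\oplus\la2^{k+1}d\ra,\ \ a,d\text{ odd}&k&\chi(ad)\\
G_k&\text{the plane \eqref{eq:half} with }a,d\text{ odd}&k-\frac12&\chi(2ad-1)\\
Q_k&\text{the whole of }K[k],\text{ with }W_k^0,W_k^1\text{ even}&k&\chi(\det W_k^0\det W_k^1)
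\end{array}$$

A block with $\varepsilon=1$ is a standard pair. For $Q_k$ we have $W_k^0\simeq W_k^1$. For $R_k$ we can rescale $y$ so that $d=\pm a$. If $d=a$ we get $\Delta(\la2^ka\ra)$, and if $d=-a$ the basis $x,2x+y$ has Gram matrix $2^ka\mat1222$. For $G_k$ we have $2ad-1\equiv1\bmod 8$, so $2ad-1=t^2$, and the adapted basis $x,\ x+(ay-x)/t$ has Gram matrix $2^ka\mat1112$.

Let $P$ be a block of index $k$ whose constituent of scale $2^j$ is even. Then \eqref{eq:gauss} shows that $g_j(P)\neq0$, and that $g_j(P')/g_j(P)$ equals $1$ if $k\geq j$ and $\varepsilon(P)$ if $k<j$. This is immediate for $R_k$ and $Q_k$. For $G_k$, put $b=2ad-1\equiv1\bmod4$. Then $P\simeq\la2^ka\ra\oplus\la2^kab\ra$ and $P'\simeq\la2^kd\ra\oplus\la2^kdb\ra$, so for $j>k$ the ratio is $i^{d-a}=\chi(b)$. From $g_j(K)=g_j(K')$ we conclude that
\begin{equation}\label{eq:product}
\prod_{\text{blocks $P$ of index}\,<j}\varepsilon(P)=1\qquad\text{if the constituent of scale $2^j$ of $K$ is even.}
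\end{equation}

\subsubsection{Removing the negative signs}
List the blocks by non-decreasing level. Among all such ordered decompositions of $K$, choose one whose initial segment of blocks of sign $1$ has the largest rank. Suppose that this segment is followed by a block $P$ of sign $-1$, and let $k$ be its index. Put $j=k+2$ if $P$ has type $R_k$, and $j=k+1$ otherwise. Then $P$ and the blocks before it have index less than $j$, and their odd constituents have scale less than $2^j$.

We claim that a block $P_1$ after $P$ contains a vector $z$ with $v(z^2)=j$. A block of type $R_h$ or $G_h$ represents elements of every valuation $\geq h$, and one of type $Q_h$ represents elements of every valuation $>h$. If the claim fails, the later blocks therefore have $h>j$ in the first two cases and $h\geq j$ in the third. Then the constituent of scale $2^j$ of $K$ is even, while the product in \eqref{eq:product} is $-1$. This proves the claim.

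We now replace one basis vector $x$ of $P$ by $x+z$. For the types $R_k$ and $G_k$ we take the vector $x$ of the adapted basis. Then $a$ changes by $4$ modulo $8$ in the first case, and by $2$ modulo $4$ in the second. For the type $Q_k$ we take the second basis vector of a summand $\mat211{2c}$ of $W_k^0$, so that the parity of $c$ changes. In all cases we get a block $\widetilde P$ of the same type as $P$ and of sign $1$. By ($*$) it is a summand of $P\oplus P_1$. Let $\widetilde P_1$ be its complement.

If $P_1$ has the same level as $P$, then $\widetilde P_1$ is modular of this level and is a block of the same type as $P_1$; for the type $G_k$ this was shown in \ref{step:half}. If $P_1$ has a greater level than $P$, so has $\widetilde P_1$, as one sees by reducing the rescaled form of $\widehat P\oplus\widehat P_1$ modulo $\sqrt2$. In this case we decompose again into blocks the part of $K$ of level greater than that of $P$. In both cases the initial segment of blocks of sign $1$ has grown, a contradiction.

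So all the blocks are standard. Since $\Delta(W_1)\oplus\Delta(W_2)=\Delta(W_1\oplus W_2)$, this proves Proposition \ref{prop:2adic}.\qed

\section{The K3 surfaces with $NS(X)\simeq NS(Y)$}\label{sec:class}

From now on $\cO=\Z[\sqrt2]$, $F=\Q(\sqrt2)$, and $\Tr$, $\Nm$ are the trace and the norm of $F$.

\subsection{Arbitrary Picard number}
\begin{lemma}\label{lem:odd}
Let $\ell$ be odd and let $K$ be a $\Z_\ell$-lattice of even rank. Then $K\simeq K(2)$ if and only if $\ell\equiv\pm1\bmod8$ or all constituents of $K$ have even rank. In this case $K$ has a self-adjoint endomorphism with square $2$ which makes it a free $\cO_\ell$-module.
\end{lemma}

\begin{proof}
The first assertion follows by comparing the determinants of the constituents. If $\ell\equiv\pm1\bmod 8$, write $K=K^+\oplus K^-$ with summands of equal rank, and take the multiplication by $\pm\sqrt2\in\Z_\ell$ on $K^\pm$. Otherwise $K$ is a sum of rescaled binary unimodular lattices. Each binary unimodular lattice is isometric to $\cO_\ell$ with a form $\frac12\Tr(uxy)$, $u\in\cO_\ell^\times$, because this form has determinant $2\Nm(u)$ and the norm is surjective on units.
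\end{proof}

\begin{theorem}\label{thm:crit}
Let $X$ be a projective K3 surface with a symplectic involution, and let $(T,M)=(T_X,\pi^*T_Y)$. The following are equivalent:
\begin{enumerate}[\rm (1)]
\item $NS(X)\simeq NS(Y)$;
\item $T_X$ and $T_Y$ are in the same genus;
\item $(T_\ell,M_\ell)$ is symmetric for every $\ell$.
\end{enumerate}
If they hold, $T$ satisfies the conditions of Theorem \ref{intro:all}, and its length is at most $\rho(X)-2$.
\end{theorem}

\begin{proof}
By (N1), (1) implies (2), and by \eqref{eq:pair}, (3) implies (2). Assume (2). Proposition \ref{prop:2adic} shows that $T$ has rank $2n\leq12$, that $(T_2,M_2)$ is symmetric, and that $T_2$ has the required form. For odd $\ell$ we have $M_\ell=T_\ell$, so Lemma \ref{lem:odd} gives (3) and condition (i). Lemma \ref{lem:planes}, applied to $T_\ell\subset U^7$, gives the rest of (iii).

If $n=6$, conditions (ii) and (iii) force the length of $T$ to be 6. If $n\leq5$, the length is at most $10\leq\rho(X)-2$. So (1) follows from (N1) and (N2).
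\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:all}]
We have just seen that the conditions are necessary, and that they imply the bound on the length required in Lemma \ref{lem:real}. Assume that they hold. Define $M\subset T$ by taking $M_\ell=T_\ell$ for odd $\ell$, and by requiring $(T_2,M_2)$ to be the sum of standard pairs given by (ii). By Proposition \ref{prop:2adic} the pair embeds in $(L,2L^\vee)$ over $\Z_2$.

Let $\ell$ be odd. Then $T_\ell$ embeds primitively in $U^7$. This is clear for $n\leq3$, and for $n\geq4$ the complement of $U^{2n-7}$ has rank $14-2n$ and embeds in $U^{14-2n}$. So Lemma \ref{lem:real} gives an involution with $\pi^*T_Y=M$. By Lemma \ref{lem:odd} it satisfies condition (3) of Theorem \ref{thm:crit}.
\end{proof}

\begin{corollary}\label{cor:dual}
If $NS(X)\simeq NS(Y)$, then $Y$ has a symplectic involution whose quotient has minimal resolution isomorphic to $X$.
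\end{corollary}

\begin{proof}
The endomorphisms given by Theorem \ref{thm:crit}(3) are local isomorphisms from $(T,M)$ to the pair $(M(1/2),2T)$. So the latter embeds in $(L,2L^\vee)$ over every $\Z_\ell$, and Lemma \ref{lem:real} applies to $Y$. The resulting quotient has transcendental lattice $(2T)(1/4)$, which is Hodge isometric to $T$. We conclude by (N3).
\end{proof}

\subsection{Picard number 10}
By (N1) and (N2) we have $U\oplus N\simeq U(2)\oplus D_4^2$. The completion of this lattice is $U^2\oplus U(2)^3$ at 2, and $U^5$ at odd primes. Its discriminant form is equal to its opposite.

\begin{theorem}\label{thm:10}
Let $X$ be a projective K3 surface with $\rho(X)=10$. It admits a symplectic involution with $NS(Y)\simeq NS(X)$ if and only if $NS(X)\simeq B(m)\oplus N$, with $B$ and $m$ as in Theorem \ref{intro:10}. In this case every symplectic involution of $X$ has this property, and $\pi^*T_Y=T_X\cap2T_X^\vee$. All these lattices occur, in families of dimension $10$.
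\end{theorem}

\begin{proof}
Assume $NS(X)\simeq NS(Y)$. Here $n=6$, so $T_2\simeq U^3\oplus U(2)^3$, and $T/M\to L/2L^\vee$ is bijective. Thus $L=T+2L^\vee$, and therefore $S=T^\perp\cap L$ is contained in $2L^\vee$. Let $C$ be the orthogonal complement of $N$ in $NS(Y)$. Then $\pi^*C=S\cap 2L^\vee=S\supset\pi^*NS(Y)$. Since $\ker\pi^*=N$, we obtain
$$NS(Y)=C\oplus N.$$
The 2-part of its determinant is $2^6=\det N$, so $\det C$ is odd. Write $C=B(m)$, where $m$ is the greatest common divisor of the entries of a Gram matrix of $C$. Then $m$ is odd and $B$ is even. If $\ell$ divides $\det B$, then $C_\ell$, and hence $T_\ell$, has a non-unimodular constituent of rank 1. By condition (i), $\ell\equiv\pm1\bmod8$.

Conversely, let $NS(X)\simeq B(m)\oplus N$. Then $T\simeq B(-m)\oplus U\oplus N$ by (N1) and (N2). As $\chi(\det B)=1$, we have $B_2\simeq U$ and $T_2\simeq U^3\oplus U(2)^3$. For odd $\ell$ we have $T_\ell\simeq B(-m)_\ell\oplus U^5$, and $B_\ell$ is unimodular if $\ell\equiv\pm3\bmod 8$. So Theorem \ref{intro:all} applies.

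For any symplectic involution of $X$, \eqref{eq:pair} shows that $M\subset T\cap2T^\vee$ and $[T:M]\leq2^6=[T:T\cap2T^\vee]$. Hence $M=T\cap2T^\vee$ does not depend on the involution, and by Theorem \ref{thm:crit} every involution has the property. Finally, every even lattice of signature $(1,9)$ is the N\'eron--Severi group of the very general member of a 10-dimensional family, see \cite[Corollary 2.9]{Mo}.
\end{proof}

The first lattices after $U\oplus N$ are $U(3)\oplus N$ and $\mat211{-8}\oplus N$. A surface with $\rho=10$ and a van Geemen--Sarti involution has N\'eron--Severi group $U\oplus N$, so the involutions in all the other families are not of that type.

\begin{remark}\label{rem:correction}
In \cite[Theorem 2.6]{Ga} the property $NS(X)\simeq NS(Y)$ is stated for the sum of $\la-2d\ra$ and of an index 2 overlattice of $\la4d\ra\oplus E_8(2)$. This lattice has determinant $-2^9d^2$, so it is excluded by Theorem \ref{thm:10}. In the proof given there, $NS(Y)$ is taken to be generated by $N$, a class of square $2d$, and a class $D$ of square $-4d$. But $D$ is a primitive vector of $U(2)^3\subset N^\perp$, and by \cite[Lemma 1.10]{vGS} there is $\nu\in N$ with $(D+\nu)/2\in NS(Y)$. Once this class is included, $NS(Y)$ has determinant $-2^7d^2$.
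\end{remark}

\section{Deformations to K3 surfaces with $X\simeq Y$}\label{sec:self}

Let $(X,\iota)$ and $(T,M)$ be as above. Consider a point $\omega$ of the period domain of $T$, in the same connected component as the period of $X$, which lies in no proper subspace defined over $\Q$. It is the period of a marked K3 surface $X_\omega$ with the same N\'eron--Severi group and the same ample cone as $X$. By the Torelli theorem, $\iota^*$ is induced by a symplectic involution of $X_\omega$, whose pair is again $(T,M)$. We call $X_\omega$, with this involution, a \emph{deformation} of $(X,\iota)$, and we denote by $Y_\omega$ its resolved quotient.

If $NS(X)\simeq NS(Y)$, then by \eqref{eq:pair} and (N3) we have $X_\omega\simeq Y_\omega$ if and only if $\omega$ is an eigenvector of an endomorphism $\gamma$ of $T$ such that
\begin{equation}\label{eq:sim}
\gamma T=M,\qquad \gamma x\cdot\gamma y=2\,x\cdot y\quad\text{for all }x,y\in T.
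\end{equation}

\begin{theorem}\label{thm:self}
Let $\rho(X)\leq14$. The following are equivalent:
\begin{enumerate}[\rm (1)]
\item $NS(X)\simeq NS(Y)$;
\item $(T,M)$ is symmetric over $\Z$;
\item some deformation of $(X,\iota)$ satisfies $X_\omega\simeq Y_\omega$.
\end{enumerate}
If they hold, there is a family of such deformations of dimension $9-\rho(X)/2$, on which the resulting self map of degree $2$ multiplies $\omega$ by $\pm\sqrt2$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For each $\rho\in\{16,18,20\}$ there is $(X,\iota)$ with $\rho(X)=\rho$ and $NS(X)\simeq NS(Y)$, none of whose deformations satisfies $X_\omega\simeq Y_\omega$.
\end{theorem}

Both proofs use the following dictionary. Let $K$ be a lattice over $\Z$ or $\Z_\ell$, and let $\gamma$ be a self-adjoint endomorphism with square $2$ which makes $K$ free of rank $n$ over $\cO$ or $\cO_\ell$. Then $h(x,y)=x\cdot y+(x\cdot\gamma y)/\sqrt2$ is symmetric and $\cO$-bilinear, and
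\begin{equation}\label{eq:det}
x\cdot y=\tfrac12\Tr h(x,y),\qquad \det K=2^n\Nm(\det h),
\end{equation}
the second equality holding up to squares of units. Recall that $\cO$ is a principal ideal domain, that it has units of all four signatures, and that its totally positive units are squares.

\subsection{Proof of Theorem \ref{thm:self}}
Each of (2) and (3) implies $T\simeq T'$, and hence (1) by Theorem \ref{thm:crit}. So we assume (1). Then $T$ has rank $2n$ with $4\leq n\leq6$, and every $(T_\ell,M_\ell)$ comes from a form $h_\ell$ over $\cO_\ell$, with $M_\ell=\sqrt2\,T_\ell$. We adjust the determinants of these forms, glue them to a form over $\cO$, and show that the resulting pair is $(T,M)$.

\subsubsection{The local determinants}
We claim that, for a suitable initial choice of $h_\ell$, its determinant can be multiplied by any $c\in\Z_\ell^\times$ without changing the isomorphism class of the pair.

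If $\ell$ is inert in $F$, then $c$ is a square in $\cO_\ell$ and there is nothing to prove. If $\ell$ splits, we use that $T_\ell$ has a summand $U$, and that $U\simeq\la c\ra\oplus\la-c\ra$ for every unit $c$. In the proof of Lemma \ref{lem:odd} we put $\la c\ra$ in $K^+$ and $\la-c\ra$ in $K^-$, and we let $c$ vary.

For $\ell=2$ we use the summand $\Delta(U)$ given by Proposition \ref{prop:2adic}. For $t\in\Z_2$ consider the form $\mat{\sqrt2}11{\sqrt2t}$ on $\cO_2e\oplus\cO_2f$. For its trace form \eqref{eq:det}, the vectors $e,f$ span $U$. The complement has the isotropic basis $\sqrt2e-2f$, $\sqrt2f-2te$, with product $2-4t$. So the associated pair is $\Delta(U)$ for every $t$, while the determinant $2t-1$ is an arbitrary unit of $\Z_2$. This proves the claim.

Choose $\delta\in F$ which has the same valuations as the elements $\det h_\ell$, and sign $(-1)^n$ at both real places. The numbers $2^n\Nm(\delta)$ and $\det T$ are positive and have the same valuations, so they are equal. Hence $u_\ell=\delta/\det h_\ell$ is a unit whose norm is a square. It follows that $u_\ell\in\Z_\ell^\times\cO_\ell^{\times2}$. For odd $\ell$ this is seen modulo $\ell$. For $\ell=2$, write $\Nm(u_2)=b^2$. Hilbert's Theorem 90 gives $u_2=bz/\bar z=bz^2/\Nm(z)$, and 2 is a square in $\cO_2$. By the claim, we may now assume that $\det h_\ell=\delta$, up to squares of units, for every $\ell$.

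\subsubsection{The global form}
Let $\mathfrak p$ be one of the two primes of $F$ over $7$. A quadratic space over $F$ with prescribed completions exists if these have the same dimension and a common global determinant, and if their Hasse invariants are almost all trivial and have product 1, see \cite[72:1]{OM}. As $n\geq3$, both Hasse invariants are available at $\mathfrak p$. So there is a space $H$ over $F$, of dimension $n$ and determinant $\delta$, which has signatures $(2,n-2)$ and $(0,n)$ and agrees with the $h_\ell$ at all finite places other than $\mathfrak p$.

The trace form of $H$ is isometric to $T\otimes\Q$ over $\R$ and over $\Q_\ell$ for $\ell\neq7$, and it has the same determinant. By Hilbert reciprocity the two spaces are also isometric over $\Q_7$. There the trace form is, up to the factor $\frac12$, the sum of the two completions over $7$. So Witt cancellation shows that $H$ agrees with $h_7$ at $\mathfrak p$ too.

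Any $\cO$-lattice in $H$ is isometric to $(T_\ell,h_\ell)$ for almost all $\ell$, both being unimodular with the same determinant. Modifying it at the other primes, we find an $\cO$-lattice $\widetilde T\subset H$ such that $(\widetilde T,\sqrt2\,\widetilde T)$ is isomorphic to $(T,M)$ over every $\Z_\ell$.

\subsubsection{The two pairs are isomorphic}
By the Hasse--Minkowski theorem we may identify $\widetilde T\otimes\Q$ with $T\otimes\Q$. Choose $g_\ell\in O(T\otimes\Q_\ell)$ which maps $(T_\ell,M_\ell)$ to $(\widetilde T_\ell,\sqrt2\,\widetilde T_\ell)$. Every $(T_\ell,M_\ell)$ has a summand $(U,2U)$. So its stabilizer contains a reflection in a vector of square $2c$, for every $c\in\Z_\ell^\times$. Composing with such reflections, we can assume that all the $g_\ell$ have determinant 1 and that their spinor norms are represented by one and the same integer.

The space $T\otimes\Q$ is isotropic, being indefinite of dimension at least 8. So this integer is the spinor norm of some $g\in SO(T\otimes\Q)$. By strong approximation for the kernel of the spinor norm \cite[104:4]{OM}, there is $g'\in SO(T\otimes\Q)$ such that $g'^{-1}g^{-1}g_\ell$ stabilizes $(T_\ell,M_\ell)$ for all $\ell$. Then $gg'$ maps $(T,M)$ to $(\widetilde T,\sqrt2\,\widetilde T)$. This proves (2).

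\subsubsection{The periods}
We have obtained a self-adjoint $\gamma$ which satisfies \eqref{eq:sim} and has an eigenspace $V\subset T\otimes\R$ of signature $(2,n-2)$. In each component of the period domain, the periods in $V\otimes\mathbb C$ form a subdomain of dimension $n-2=9-\rho(X)/2$, which spans $V\otimes\mathbb C$. A rational subspace containing $V$ also contains the conjugate eigenspace, so it is the whole space. Hence a very general point $\omega$ of the subdomain is a deformation of $(X,\iota)$. It satisfies $X_\omega\simeq Y_\omega$, and the self map acts on $T$ as $\pm\gamma$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $n=11-\rho/2\in\{1,2,3\}$ and $W=\la6\ra\oplus\la-2\ra^{n-1}$. Consider the symmetric pair $(T^0,M^0)=(W\oplus W(2),2W\oplus W(2))$ over $\Z$, of signature $(2,2n-2)$. Modulo $41$, the numbers $-1$ and $2$ are squares and $3$ is not. In particular $T^0_{41}\simeq\la1\ra^{2n}$. So there is a sublattice $T\subset T^0$, of index a power of 41, with
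$$T_{41}\simeq\la1\ra\oplus\la41^2\ra\oplus\dots\oplus\la41^{2(2n-1)}\ra .$$
Put $M=T\cap M^0$. The pair $(T,M)$ is symmetric over every $\Z_\ell$. It embeds locally in $(L,2L^\vee)$, by Proposition \ref{prop:2adic} and because $2n\leq7$. By the surjectivity of the period map and Lemma \ref{lem:real}, it is the pair of some $(X,\iota)$, and $NS(X)\simeq NS(Y)$.

Suppose that a period $\omega$ is an eigenvector of some $\gamma$ as in \eqref{eq:sim}. The isometry $\gamma/\sqrt2$ of $T\otimes\R$ preserves a positive plane and its negative definite complement. So it is semisimple with eigenvalues of absolute value 1, and $|\operatorname{tr}\gamma^2|\leq4n$. On the other hand, $\gamma$ is an automorphism of $T_{41}$ which preserves the sublattices $T_{41}\cap41^iT_{41}^\vee$. These induce a complete flag in $T/41T$. Each successive quotient carries a non-degenerate form, which $\gamma$ multiplies by $2$, so $\gamma^2=2$ on it. Thus $\operatorname{tr}\gamma^2\equiv4n\bmod41$. Since $8n<41$, we get $\operatorname{tr}\gamma^2=4n$. Hence $\gamma^2=2$, and $\gamma$ is self-adjoint.

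The two eigenspaces of $\gamma$ have dimension $n$, and one of them contains a positive plane. This is absurd if $n=1$. If $n\geq2$, the form $h$ has signatures $(2,n-2)$ and $(0,n)$, so $\delta=\det h$ has the same sign at both real places. By \eqref{eq:det}, $\Nm(\delta)$ is $9\cdot4^n$ times a power of 41. So $\delta$ has even valuation at $\sqrt2$ and valuation 1 at the inert prime 3. It is a unit at the primes not dividing $2\cdot3\cdot41$, where $h$ is unimodular.

The eigenlattices of $\gamma$ in $T_{41}$ are summands. By the uniqueness of the Jordan decomposition, they are sums of lattices $\la41^{2i}\ra$. Hence $\delta$ is a square in both completions of $F$ over 41, and in particular its valuations there are even. Therefore one of $\pm\delta/3$ is a totally positive generator of the square of an ideal, so it is a square in $F$. Then $3$ is a square in $\Q_{41}$, a contradiction.\qed

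\subsection{The largest families in Picard number 10}
We normalize $B(m)$ so that the entries of a Gram matrix of $B$ are coprime.

\begin{theorem}\label{thm:five}
Let $NS(X)\simeq B(m)\oplus N$ be as in Theorem \ref{thm:10}. The maximal dimension of a family of deformations with $X_\omega\simeq Y_\omega$ is $5$ if $B\simeq U$ and the primes dividing $m$ either all split in $\Q(\sqrt{-1})$ or all split in $\Q(\sqrt{-2})$. In all other cases it is $4$.
\end{theorem}

\begin{proof}
The dimension is at least 4 by Theorem \ref{thm:self}. There are countably many $\gamma$ as in \eqref{eq:sim}, so we may fix one of them and an eigenvalue $\lambda$ with $\gamma\omega=\lambda\omega$. Then $|\lambda|^2=2$. As $\omega$ lies in no proper rational subspace, the minimal polynomial of $\gamma$ is irreducible, and the eigenspace has dimension $12/[\Q(\lambda):\Q]$. If $\lambda=\pm\sqrt2$, the equation $\omega^2=0$ is non-trivial on it. So the dimension of the family is at most 5, and it can be 5 only if $\gamma^2-t\gamma+2=0$ for an integer $t$ with $|t|\leq2$.

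In this case the adjoint of $\gamma$ is $t-\gamma$, so $t\,x\cdot y=\gamma x\cdot y+x\cdot\gamma y$ is even for all $x,y\in T$. Since $T$ contains $U$, the integer $t$ is even, and $\Z[\gamma]$ is $\Z[\sqrt{-1}]$ or $\Z[\sqrt{-2}]$. For odd $\ell$, the lattice $T_\ell$ comes from a hermitian lattice over the unramified ring $\Z_\ell[\gamma]$, so it is a sum of rescaled norm forms. In particular its constituents have even rank, which forces $B\simeq U$. If $\ell$ divides $m$, the constituent $U(m)$ is a rescaled norm form, so $\ell$ splits in $\Z[\gamma]$.

Conversely, let $t\in\{0,2\}$, and suppose first that $m=1$, so that $T\simeq U\oplus U(2)\oplus D_4^2$. We view $U\oplus U(2)$ as the ring of integral matrices $\mat{a}{b}{2c}{d}$ with the quadratic form $2\det$. We view $D_4$ as the ring of Hurwitz quaternions with $-2$ times the norm. Let $\gamma$ be the left multiplication by $\mat0{-1}2t$ on the former, and by a Hurwitz quaternion of norm 2 and trace $t$ on each copy of the latter. Then $\gamma^2-t\gamma+2=0$, and $\gamma$ satisfies \eqref{eq:sim} with $M=T\cap2T^\vee$.

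If $\ell$ is odd and splits in $\Z[\gamma]$, the completion at $\ell$ has a summand $U$ whose standard basis $e,f$ consists of eigenvectors. Replace $f$ by $mf$ at each $\ell$ dividing $m$. We obtain a $\gamma$-stable sublattice, isometric to $U(m)\oplus U\oplus N$ by (N2), on which \eqref{eq:sim} still holds. The eigenspaces of $\gamma$ are totally isotropic, and $x\cdot\bar x$ has signature $(1,5)$ on them. So one of them meets the chosen component of the period domain in a 5-dimensional ball. As before, its very general point is a deformation with $X_\omega\simeq Y_\omega$.
\end{proof}

For $U\oplus N$, families of dimension 4 with $\lambda=\sqrt2$ and of dimension 5 with $\lambda=\sqrt{-2}$ are given by explicit equations in \cite{vGSc}. Our construction does not provide equations for the other lattices.

\section{Orders 3, 5 and 7}\label{sec:odd}

Let $\sigma$ be a symplectic automorphism of order $p\in\{3,5,7\}$ of a projective K3 surface $X$. Let $Y$ be the minimal resolution of $X/\sigma$, and let $E\subset NS(Y)$ be the primitive closure of the lattice spanned by the exceptional curves. Put $a=24/(p+1)$. Then $|\det E|=p^{a-2}$ by \cite{Ni1}. By \cite[Theorem 4.1]{GS}, the invariant lattice $L$ is respectively
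$$U\oplus U(3)^2\oplus A_2^2,\qquad U\oplus U(5)^2,\qquad U(7)\oplus\mat4112 .$$
In each case $L_p\simeq W\oplus W(p)\oplus U(p)$, with $W$ unimodular of rank $a-2$. Translations by $p$-torsion sections give the known examples with $NS(X)\simeq NS(Y)\simeq U\oplus E$, see \cite[Section 3.1]{CG}. For $p=3$, specializations of them are studied in \cite[Section 7]{Ga}.

\begin{theorem}\label{thm:oddp}
Let $(T,M)=(T_X,\pi^*T_Y)$.
\begin{enumerate}[\rm (1)]
\item $NS(X)\simeq NS(Y)$ if and only if $(T_p,M_p)$ is symmetric and $T_\ell\simeq T_\ell(p)$ for all $\ell\neq p$. In this case $\rho(X)$ is even and at least $26-2a$, that is, $14$, $18$, $20$ respectively.
\item If $\rho(X)=26-2a$, then $NS(X)\simeq NS(Y)$ if and only if $NS(Y)=C\oplus E$, where $C$ is an even lattice of signature $(1,1)$ with $C_p\simeq U$ and $C_\ell\simeq C_\ell(p)$ for all $\ell\neq p$.
\item For $p=3,5$ every such $C$ occurs, for example $U(m)$ with $p\nmid m$.
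\end{enumerate}
\end{theorem}

\begin{proof}
The map $\pi^*:H^2(Y,\Z)\to L$ has kernel $E$, and it multiplies the form of $E^\perp$ by $p$. The map $\pi^*\pi_*=\sum_{i=0}^{p-1}(\sigma^*)^i$ is $p$ times the orthogonal projection of $H^2(X,\Z)$ onto $L^\vee$. So $\pi^*E^\perp\supset pL^\vee$, and equality holds because both determinants have absolute value $p^{3a-4}$. Thus \eqref{eq:pair} holds with $p$ in place of 2.

(1) Since $\rho(X)\geq13$, by (N1) and (N2) we have $NS(X)\simeq NS(Y)$ if and only if $T$ and $T'$ are in the same genus. The criterion now follows from Lemma \ref{lem:ranks}. If it holds, the rank of $T$ is $2\dim T/M\leq2\dim L/pL^\vee=2(a-2)$.

(2) We begin with a remark. Suppose that $NS(Y)=C\oplus E$, and let $\ell\neq p$. The lattices $C_\ell$ and $T'_\ell$ have even rank and opposite discriminant forms. An even $\Z_\ell$-lattice is determined by its rank, determinant and discriminant form \cite[Corollary 1.9.3]{Ni2}. So $T_\ell\simeq T_\ell(p)$ if and only if $C_\ell\simeq C_\ell(p)$.

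Assume $NS(X)\simeq NS(Y)$. Then $T/M=L/pL^\vee$, and we get $NS(Y)=C\oplus E$ as in the proof of Theorem \ref{thm:10}. In a Jordan splitting of $(T_p,M_p)$ we have $W^0_0\simeq W$, so $T'_p\simeq W\oplus W(p)$ by Lemma \ref{lem:ranks}. Comparing determinants, we see that $C_p$ is unimodular. Hence
\begin{equation}\label{eq:cancel}
C_p\oplus T'_p=(E^\perp)_p\simeq L_p^\vee(p)\simeq U\oplus W\oplus W(p),
\end{equation}
and $C_p\simeq U$ by cancellation. The condition at $\ell\neq p$ follows from the remark.

Conversely, if $C$ is as in the statement, \eqref{eq:cancel} holds and gives $T'_p\simeq W\oplus W(p)$. As $M_p$ is a summand of $pL_p^\vee$, dualizing gives $T_p\simeq(T'_p)^\vee(p)\simeq T'_p$. By the remark, $T$ and $T'$ are in the same genus.

(3) For $p=3,5$ and $\ell\neq p$, the lattice $L_\ell$ contains $U^2$, so $C(p)_\ell$ embeds primitively in it. At $p$ we identify $C(p)_p$ with the summand $U(p)$. Since $L$ satisfies (N2), the first part of the proof of Lemma \ref{lem:real} gives a primitive sublattice $S\simeq C(p)$ of $L$ with $S\subset pL^\vee$. Take a very general period in $(S^\perp\cap L)\otimes\mathbb C$. The lattice $L^\perp$ has no $(-2)$-classes \cite[Lemma 4.2]{Ni1}, so the second part of that proof gives a symplectic automorphism of order $p$ with $NS(X)\cap L=S$. As in the proof of Theorem \ref{thm:10}, the inclusion $S\subset pL^\vee$ implies $NS(Y)=C\oplus E$.
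\end{proof}

\end{document}
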